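# One inequality shows that Hedge and EXP3 induce low-quality content

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Jagadeesan, Jordan and Steinhardt showed that when a recommender runs LinHedge or LinEXP3, the equilibrium effort of content producers vanishes with the learning rate. We prove both of their bounds by one short argument with no auxiliary lemmas: let a producer skip one round, and count the score terms that can change. The same argument improves the exponent in the LinEXP3 bound from $1/c$ to the optimal $1/(c-1)$, where $c>1$ is the cost exponent.

## 1. The model

We use the model of [1]. There are $P$ producers and $T$ rounds. At the start, each producer $j$ chooses a *plan* $\mathbf p_j=(p_j^1,\dots,p_j^T)$ with $p_j^t\in\mathbb R^D_{\ge0}$. Its *effort* in round $t$ is the Euclidean norm $\|p_j^t\|$.

In round $t$ a user $u^t$ is drawn, independently of the plans and the past, from a distribution $\mathcal D$ on the unit vectors of $\mathbb R^D_{\ge0}$. The platform recommends producer $A^t=j$ with probability $\gamma/P+(1-\gamma)\sigma_j(x^t)$, where

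$$
\sigma_j(x)=\frac{e^{x_j}}{\sum_i e^{x_i}},\qquad
x_i^t=\eta_t\sum_{\tau<t}\langle u^t,\hat p_i^\tau\rangle .
$$

Here $\gamma\in(0,1)$ and $\eta_1\ge\dots\ge\eta_T>0$. We call $x_i^t$ the *score* of producer $i$.

- In **LinHedge**, $\hat p_i^\tau=p_i^\tau$.
- In **LinEXP3**, $\hat p_i^\tau$ is any nonnegative unbiased estimator of $p_i^\tau$, possibly randomized, computed from the bandit feedback through round $\tau$.

In both cases, for any fixed plans and any $\tau<t$,

$$
\mathbb E\,|\langle u^t,\hat p_i^\tau\rangle|=\langle \mathbb E u^t,p_i^\tau\rangle\le\|p_i^\tau\|. \tag{1}
$$

Given $\beta\in(0,1)$ and $c\ge1$, the payoff of producer $j$ is

$$
\sum_{t=1}^T\beta^t\big(\Pr[A^t=j]-\|p_j^t\|^c\big).
$$

An *equilibrium* is a mixed Nash equilibrium $(\mu_1,\dots,\mu_P)$. Thus $\mu_j$-almost every plan is a best response to $\mu_{-j}$.

## 2. The known theorem and the new one

Fix a round $s$ and let $n=T-s$. With the convention $\eta_{T+1}=\eta_T$, put

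$$
\lambda=(1-\gamma)\eta_{s+1},\qquad B=\Big(\frac{\beta}{1-\beta}\Big)^{1/c},
$$

$$
S_0=\sum_{k=1}^n\beta^k=\frac{\beta(1-\beta^n)}{1-\beta},\qquad
S_1=\sum_{k=1}^nk\beta^k=\frac{\beta\,(1-(n+1)\beta^n+n\beta^{n+1})}{(1-\beta)^2}.
$$

For $c=1$, read $a^{1/(c-1)}$ as $0$ if $a<1$ and as $\infty$ otherwise.

The main result of [1] is the following. I know of no other proof and no better bounds.

**Theorem A** (Hu, Jagadeesan, Jordan and Steinhardt [1, Theorems 1 and 2]). *At every equilibrium, for every $j$ and every $\mathbf p_j\in\operatorname{supp}\mu_j$,*

$$
\|p_j^s\|\le(\lambda S_0)^{1/(c-1)}\quad\text{for LinHedge},\qquad
\|p_j^s\|\le(\lambda PS_1B)^{1/c}\quad\text{for LinEXP3}.
$$

Both bounds follow from one inequality for the largest effort that anyone exerts from round $s$ on.

**Theorem 1.** *At an equilibrium, let*

$$
m=\sup\{\|p_i^\tau\| : i\in[P],\ \tau\ge s,\ \mathbf p_i\in\operatorname{supp}\mu_i\}.
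$$

*Let $N_k=1$ for LinHedge and $N_k=Pk$ for LinEXP3. Then*

$$
m^c\le\sum_{k=1}^{n}\beta^k\min\{1,\ \tfrac12\lambda N_k\,m\}. \tag{2}
$$

*Consequently:*

- *for LinHedge, $m\le(\tfrac12\lambda S_0)^{1/(c-1)}$;*
- *for LinEXP3, both $m\le(\tfrac12\lambda PS_1B)^{1/c}$ and $m\le(\tfrac12\lambda PS_1)^{1/(c-1)}$.*

This contains Theorem A for all parameter values. The last bound is new. It shows that bandit and full-information feedback give the same power of the learning rate. For $c=1$, it shows that effort under LinEXP3 is exactly zero once $\lambda PS_1<2$. As in [1], the bounds also apply to user welfare, since $\langle u^s,p^s_{A^s}\rangle\le m$.

## 3. Proof of Theorem 1

Fix a producer $j$, a best response $\mathbf p_j\in\operatorname{supp}\mu_j$, and a round $r\ge s$. Run the platform twice, with the same opponents' plans (drawn from $\mu_{-j}$), the same users and the same random seed. In the first run, $j$ plays $\mathbf p_j$. In the second, $j$ replaces $p_j^r$ by $0$. Write $\hat p$ and $\tilde p$ for the estimates in the two runs.

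The recommendations agree through round $r$. Let $\Delta_k\le1$ be $\Pr[A^{r+k}=j]$ in the first run minus that in the second. Skipping round $r$ is not profitable, so

$$
\|p_j^r\|^c\le\sum_{k=1}^{T-r}\beta^k\Delta_k. \tag{3}
$$

The partial derivatives of $\sigma_j$ are $\sigma_j(1-\sigma_j)$ and $-\sigma_i\sigma_j$ for $i\ne j$. All have absolute value at most $\frac14$. Since $\eta_{r+k}\le\eta_{s+1}$,

$$
\Delta_k\le\frac\lambda4\sum_{i=1}^P\ \sum_{\tau<r+k}
\mathbb E\,\big|\langle u^{r+k},\hat p_i^\tau-\tilde p_i^\tau\rangle\big|. \tag{4}
$$

At most $N_k$ terms of this sum are nonzero. Indeed, the terms with $\tau<r$ vanish, which leaves $Pk$ terms, and for LinHedge only $(i,\tau)=(j,r)$ remains. Each remaining term has $\tau\ge s$, so it is at most $2m$, by (1) applied in each run. Hence $\Delta_k\le\frac12\lambda N_km$.

By (3), $\|p_j^r\|^c$ is therefore at most the right side of (2). This closed condition holds for $\mu_j$-almost every plan, so it holds on all of $\operatorname{supp}\mu_j$. Taking the supremum over $j$, $r$ and $\mathbf p_j$ proves (2).

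The first entry of the minimum in (2) gives $m\le B<\infty$. The second gives

$$
m^c\le\tfrac12\lambda S_0\,m\quad\text{for LinHedge},\qquad
m^c\le\tfrac12\lambda PS_1\,m\quad\text{for LinEXP3}.
$$

If $m>0$, divide by $m$ to get the bounds with exponent $1/(c-1)$. Use $m\le B$ on the right to get the bound with exponent $1/c$. ∎

## 4. Comparison with the original proof

The proof in [1] has four parts:

1. An inequality giving two different upper bounds on a difference of softmax values (Lemma 13).
2. A sensitivity lemma, with a separate statement and proof for each feedback model (Lemma 3).
3. An a priori bound on effort, proved by a deviation argument (Lemma 15).
4. Two further deviation arguments, one for each algorithm.

Section 3 uses one deviation and one estimate. Subtracting the two runs term by term cancels their common past, so the textbook derivative bound is all we need about softmax. Measuring every surviving term against the same unknown $m$ makes the two algorithms differ only in the count $N_k$. It also puts $m$ on both sides of (2), which gives the better exponent.

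The cancellation also fills a gap. Lemma 3(2) of [1] is stated and used with a sum that starts at the deviation round, but the proof in the arXiv version reaches only the sum starting at round $0$. That weaker estimate would replace $Pk$ by about $P(s+k)$, and the resulting bound does not vanish when $\eta_t=t^{-1/2}$.

**Credit.** The deviation that skips one round is from [1]. The softmax derivative is standard; see [3]. The principle that small influence implies weak incentives is familiar from differential privacy [4, 5].

## 5. Three complements

These are not needed for the proof above.

### Signed estimators

Apart from depending only on rounds up to $\tau$, the estimator $\hat p_i^\tau$ entered the proof only through the upper bound in (1). If instead $\mathbb E|\langle u^t,\hat p_i^\tau\rangle|\le\kappa\|p_i^\tau\|$, then Theorem 1 holds with $\kappa\lambda$ in place of $\lambda$.

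This covers the RobustLinExp3 estimator of Neu and Olkhovskaya [2],

$$
\hat p_i^\tau=\frac{\mathbf 1[A^\tau=i]}{\pi_i^\tau}\,\Sigma^{-1}u^\tau\,\langle u^\tau,p_i^\tau\rangle .
$$

Here $\pi_i^\tau$ is the probability with which $i$ is recommended in round $\tau$, and $\Sigma=\mathbb E[uu^{\mathsf T}]$ is assumed invertible. This estimator can have negative coordinates, so Theorem A does not apply to it. Averaging over $A^\tau$ and using Cauchy–Schwarz as in [2] gives

$$
\mathbb E|\langle u^t,\hat p_i^\tau\rangle|
\le\|p_i^\tau\|\,\big(\mathbb E\langle u^t,\Sigma^{-1}u^\tau\rangle^2\big)^{1/2}
=\|p_i^\tau\|\,\big(\operatorname{tr}(\Sigma^{-1}\Sigma\Sigma^{-1}\Sigma)\big)^{1/2}.
$$

So $\kappa=\sqrt D$ suffices.

### LinHedge alone takes one derivative

In a best response, multiply $p_j^s$ by $a>0$. Under LinHedge, only the scores $x_j^t$ with $t>s$ change, and they change at the bounded rates $\eta_t\langle u^t,p_j^s\rangle$. We may therefore differentiate the payoff under the expectation. The derivative vanishes at $a=1$, so

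$$
c\,\|p_j^s\|^c
=(1-\gamma)\sum_{t>s}\beta^{t-s}\eta_t\,
\mathbb E\big[\sigma_j(x^t)(1-\sigma_j(x^t))\langle u^t,p_j^s\rangle\big]
\le\tfrac14\lambda S_0\|p_j^s\|.
$$

Thus $\|p_j^s\|\le(\lambda S_0/(4c))^{1/(c-1)}$ for every best response, and hence on the support. This is a complete second proof of the LinHedge half of Theorem A, with a better constant.

### The new LinEXP3 exponent is optimal

Take $c>1$, $D=1$, $P=T=2$ and $\eta_t=\eta$, with the estimator above. It is nonnegative in this case, and $\hat p_i^1=2p_i^1\mathbf 1[A^1=i]$. Let $\ell(x)=1/(1+e^{-x})$. The part of producer $j$'s payoff that depends on $p=p_j^1$ is

$$
\tfrac12\beta^2(1-\gamma)\,\ell(2\eta p)-\beta p^c .
$$

It is strictly concave on $p\ge0$ and does not involve the opponent. Its maximizer solves $cp^{c-1}=\beta(1-\gamma)\eta\,\ell'(2\eta p)$. As $\eta\to0$, the equilibrium effort is therefore asymptotic to $(\beta(1-\gamma)\eta/(4c))^{1/(c-1)}$.

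## Appendix: the punishment theorems

The paper [1] also shows that punishment restores effort. For completeness we give short proofs of those theorems. They use the break-even idea of [1], applied one round at a time.

Each producer $j$ has a set $C_j$ of *accepted* content. It is *active* in round $t$ if $p_j^\tau\in C_j$ for all $\tau<t$. Only active producers are recommended. Fix $\epsilon\in(0,1)$.

**Theorem B** ([1, Theorems 4 and 5]). *Let $g\in\mathbb R^D_{\ge0}$ be a unit vector, $q=(1-\epsilon)(\beta/P)^{1/c}$, and $C_j=\{ag:a\ge q\}$. Run LinHedge on the active producers. Suppose that $\eta_1\beta/(1-\beta)<4cq^{c-1}$, which holds for large $T$ if $\eta_1=O(T^{-1/2})$. Then there is a unique equilibrium, in which everyone plays $(qg,\dots,qg,0)$.*

*Proof.* Take any plan. Let $r$ be its first rejected round, or $T$ if there is none. Setting the content to $0$ from round $r$ on saves its cost and changes no recommendation.

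If $p_j^s=ag$ with $s<r$ and $a>q$, lowering it to $qg$ saves at least $\beta^scq^{c-1}(a-q)$. It loses at most $\frac14\eta_1(a-q)\sum_{t>s}\beta^t$, which is less.

So every plan equals, or is strictly dominated by, one of the plans $z_r$ ($1\le r\le T$) that play $qg$ before round $r$ and $0$ from then on. When everyone uses such plans, all active producers have equal scores, and each is recommended with probability at least $1/P$. Hence $z_{r+1}$ beats $z_r$ by at least $\beta^r(\beta/P-q^c)>0$. Thus $z_T$ is the unique best response to any mixture of such plans. ∎

For $v=(v_1,\dots,v_P)\in(\mathbb R^D_{\ge0})^P$, let $f_j$ be the probability that $j$ is selected when $u\sim\mathcal D$ and a maximizer of $i\mapsto\langle u,v_i\rangle$ is chosen uniformly. Call $v$ *feasible* if $\|v_j\|^c\le\beta f_j$ for all $j$.

**Theorem C** ([1, Theorem 7], stated there for a welfare-maximizing feasible $v$). *Let $v$ be feasible, let $\bar p_j=(1-\epsilon)v_j$, and let*

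$$
C_j=\{p\in\mathbb R^D_{\ge0}:\langle u,p\rangle\ge\langle u,\bar p_j\rangle\text{ for all }u\in\operatorname{supp}\mathcal D\}.
$$

*Among the active producers, recommend a uniformly random maximizer of $\langle u^t,\bar p_i\rangle$. Then a pure equilibrium exists. At every equilibrium and every $t<T$,*

$$
\mathbb E\langle u^t,p^t_{A^t}\rangle\ge(1-\epsilon)\,\mathbb E\max_j\langle u,v_j\rangle .
$$

*Proof.* An active producer $j$ is recommended with probability at least $f_j$, since removing rivals can only help it. Suppose a plan is first rejected in round $r<T$. Then $\bar p_j\ne0$, so $\|\bar p_j\|^c<\beta f_j$. Replacing $p_j^r$ by $\bar p_j$ costs at most $\beta^r\|\bar p_j\|^c$ and gains at least $\beta^{r+1}f_j$. This is a strict improvement against any opponents.

So at an equilibrium, all content before round $T$ is almost surely accepted, which gives the welfare bound. By repeating the replacement, every plan is weakly dominated by one with no rejection before $T$. All such plans receive the same recommendations. A cheapest one is therefore dominant: play a minimum-norm point of the closed set $C_j$ before round $T$, and $0$ in round $T$. These plans form a pure equilibrium. ∎

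## References

[1] X. Hu, M. Jagadeesan, M. I. Jordan and J. Steinhardt. Incentivizing high-quality content in online recommender systems. FORC 2026, LIPIcs 368, article 15; arXiv:2306.07479. Numbering and comments on proofs refer to the arXiv version.

[2] G. Neu and J. Olkhovskaya. Efficient and robust algorithms for adversarial linear contextual bandits. COLT 2020; arXiv:2002.00287.

[3] B. Gao and L. Pavel. On the properties of the softmax function with application in game theory and reinforcement learning. arXiv:1704.00805.

[4] F. McSherry and K. Talwar. Mechanism design via differential privacy. FOCS 2007.

[5] M. M. Pai, A. Roth and J. Ullman. An anti-folk theorem for large repeated games with imperfect monitoring. arXiv:1402.2801.
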